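\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\numberwithin{equation}{section}

\title[Thin Spectra at All Scales]{Thin Spectra at All Scales for Word Models over Arbitrary Alphabets}
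\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that limit-periodic word models over every perfect alphabet have thin spectra at all nonzero couplings, with no hypothesis about opening gaps. Generically, the spectrum is null for any prescribed Hausdorff gauge that the Craig--Simon bound permits. For a dense set of potentials it has zero packing dimension, with a sharp logarithmic covering exponent. For sieved potentials we also control the exceptional energies and obtain zero box-counting dimension for the whole spectrum, which is false for general alphabets.
\end{abstract}

\maketitle

\section{Introduction}

We study the size of the spectrum $\Sigma(W)$ of the operator
\[
[H_W\psi](n)=\psi(n-1)+\psi(n+1)+W(n)\psi(n)
\]
on $\ell^2(\Z)$, mainly when $W$ lies in the space $\LP(\Z)$ of uniform limits of real periodic sequences. See \cite{DF} for background. Avila \cite{Avila} showed that this spectrum generically has zero Hausdorff dimension. Fillman, Gradner, and Hendricks \cite{FGH} extended this to word models, whose potentials are assembled from blocks in a set $Y\subseteq\R^k$. They require $Y$ to be \emph{gap-rich}: outside one discrete set of exceptional energies, a small periodic perturbation within $Y$ of any periodic potential must be able to put any given energy in a gap. Fillman and Lim \cite{FL} have since verified this for perfect subsets of $\R$ and for large classes of polynomial and analytic images.

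These results leave three questions. The first is whether gap-richness is needed. The second is what happens at all small scales, since the known proofs control only a sparse sequence of scales and so do not bound the packing dimension. The third is what happens near the exceptional energies, which have so far prevented box-counting estimates for the whole spectrum; see \cite[Remark~1.2(g)]{FGH}. We address all three for discrete operators.

We illustrate the results with the main example of \cite{FGH}. The \emph{sieve} $V^{[k]}$ is defined by $V^{[k]}(kn)=V(n)$ and $V^{[k]}=0$ off $k\Z$. Let $N(F,r)$ be the least number of intervals of length $r$ that cover $F$. A \emph{gauge} is a nondecreasing function $h:(0,\infty)\to(0,\infty)$ with $h(0+)=0$, and $\mathcal H^h$ is the associated Hausdorff measure.

\begin{theorem}\label{t:sieve}
\mbox{}
\begin{enumerate}
\item[(a)] For a dense set of $V\in\LP(\Z)$, the spectrum $\Sigma(\lambda V^{[k]})$ is a Cantor set of zero upper box-counting dimension for all $\lambda\ne0$ and all $k\in\N$. In fact,
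\[
N(\Sigma(\lambda V^{[k]}),r)\le\exp\big(C(\log\tfrac1r)^{3/4}\big),\qquad 0<r<\tfrac12,
\]
where $C=C(V,k,\lambda)$ is locally bounded in $\lambda\neq 0$.
\item[(b)] Let $h$ be a gauge with
\begin{equation}\label{e:gauge}
\liminf_{r\to0}h(r)\log(1/r)=0.
\end{equation}
For generic $V\in\LP(\Z)$, the set $\Sigma(\lambda V^{[k]})$ has zero lower box-counting dimension and zero $\mathcal H^h$ measure for all $\lambda\ne0$ and all $k\in\N$.
\end{enumerate}
\end{theorem}

\begin{remark}
\mbox{}
\begin{enumerate}
\item[(a)] Part (b) contains \cite[Theorem~1.1]{FGH}. Condition \eqref{e:gauge} is necessary, and ``dense'' cannot be replaced by ``generic'' in part (a); see Theorem~\ref{t:sharp}.
\item[(b)] For $k=1$, zero lower box-counting dimension goes back to \cite{DFG}. Logarithmic estimates along a sequence of scales were obtained by Gan and Kr\"uger \cite{GK} for particular limit-periodic potentials, and by Avila, Last, Shamis, and Zhou \cite{ALSZ} for the critical almost Mathieu operator. At large coupling, P\"oschel's KAM method \cite{Poschel} allows one to prescribe a thin Cantor set as the spectrum. To our knowledge, part (a) is new even for $k=1$.
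\item[(c)] Upper box-counting dimension is subadditive under sums of sets. Hence every separable operator on $\ell^2(\Z^d)$ built from potentials in part (a) has spectrum of zero box-counting dimension, even if $V$, $k$, and $\lambda$ depend on the direction. Luna \cite{Luna} showed that zero Hausdorff dimension of the factors does not suffice for this.
\end{enumerate}
\end{remark}

For the repeated potential $V^{\circledast k}(n)=V(\lfloor n/k\rfloor)$, and in particular for $V$ itself, the whole spectrum attains the smallest possible covering exponent.

\begin{theorem}\label{t:repeat}
For each $k\in\N$ there is a dense set of $V\in\LP(\Z)$ such that, for all $\lambda\neq0$,
\[
N(\Sigma(\lambda V^{\circledast k}),r)=(\log\tfrac1r)^{1+o(1)}\qquad\text{as }r\to0.
\]
For generic $V$, the set $\Sigma(\lambda V^{\circledast k})$ has zero lower box-counting dimension for all $\lambda\ne0$ and all $k$.
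\end{theorem}

As in \cite{Avila,FGH}, we concatenate high powers of finitely many words, so that every energy meets a large transfer matrix. Our input is that four variants of any two-letter word have transfer matrices spanning $\R^{2\times2}$ at all but finitely many energies. This creates growth and prevents cancellation, with bounds that do not depend on the surrounding word. We can therefore let the periods increase slowly enough to control every scale.

Section~\ref{s:results} states the general results, including an extension to base dynamics of zero entropy. Section~\ref{s:matrices} contains the matrix estimates, and Section~\ref{s:thin} deduces thin spectra from them. Section~\ref{s:sieve} treats the exceptional energies of the sieve. Section~\ref{s:sharp} proves sharpness.

\section{Precise Statements of Results}\label{s:results}

\subsection{Framework: Word Models}
Let $Y\subseteq\R^k$ be perfect, that is, nonempty, closed, and without isolated points. Its elements are \emph{letters}. We identify words and sequences over $Y$ with real words and sequences by writing out their coordinates, and we measure all distances in the supremum norm. The periodic extension of a word $w$ is $w^\Z$. The closure of the periodic sequences over $Y$ is the complete metric space $\LP(\Z,Y)$. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

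Transfer matrices of real words are defined by
\[
T(v,E)=\begin{bmatrix}E-v&-1\\1&0\end{bmatrix}\quad(v\in\R),\qquad T(ww',E)=T(w',E)T(w,E).
\]
With $\R^\times=\R\setminus\{0\}$ and $z=(E,\lambda)\in\R\times\R^\times$, put $T_z(w)=T(\lambda w,E)$. Let $J_w$ be the finite tridiagonal matrix with diagonal $w$ and off-diagonal entries $1$, so that $\det(E-J_w)=T(w,E)_{11}$.

We use two standard facts. Changing a potential by at most $\eps$ moves the spectrum of $H_W$, or of $J_w$, by at most $\eps$ in the Hausdorff metric. Also, an almost-periodic operator has no isolated points in its spectrum \cite{DF}, so that spectrum is a Cantor set whenever it has dimension zero. The packing dimension of $F$ is the infimum, over countable covers $\{F_i\}$ of $F$, of the supremum of the upper box-counting dimensions of the $F_i$ \cite{Falconer}.

\subsection{Generic Potentials}
The first result removes gap-richness from the discrete theorems of \cite{FGH} and gives the exact range of gauges.

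\begin{theorem}\label{t:gauge}
Let $Y\subseteq\R^k$ be perfect and let $h$ satisfy \eqref{e:gauge}. For generic $y\in\LP(\Z,Y)$, one has $\mathcal H^h(\Sigma(\lambda y))=0$ for all $\lambda\ne0$. In particular, generically all of these spectra are Cantor sets of zero Hausdorff dimension.
\end{theorem}

The proof applies well beyond limit-periodic potentials.

\begin{theorem}\label{t:entropy}
Let $\phi$ be a homeomorphism of a compact, totally disconnected metric space $\Omega$, with zero topological entropy and no periodic points. Let $Y\subseteq\R^k$ be perfect. For generic $f\in C(\Omega,Y)$ and all $\lambda\neq0$, the set
\[
\Sigma_{\lambda f}=\overline{\bigcup\nolimits_{\omega\in\Omega}\Sigma\big((\lambda f(\phi^n\omega))_{n\in\Z}\big)}
\]
has zero Hausdorff dimension.
\end{theorem}

Damanik and Lenz \cite{DL} proved generic zero Lebesgue measure when $Y=\R$ and $\Omega$ is an aperiodic Boshernitzan subshift. Such subshifts have zero entropy.

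\subsection{Estimates at All Scales}
The following is our main general result. From now on, $\Lambda=\log(1/r)$.

\begin{theorem}\label{t:all}
Let $Y\subseteq\R^k$ be perfect. For a dense set of $y\in\LP(\Z,Y)$, the spectrum $\Sigma(\lambda y)$ has zero packing dimension for all $\lambda\ne0$.

More precisely, for each such $y$ there is a relatively closed set $S\subseteq\R\times\R^\times$, with at most $8(k-1)$ points on each line $\lambda=\mathrm{const}$, such that the following holds. For every compact $K\subseteq(\R\times\R^\times)\setminus S$ there are $C,r_0>0$ with
\begin{equation}\label{e:all}
N\big(\{E\in\Sigma(\lambda y):(E,\lambda)\in K\},r\big)\le\Lambda\exp\big(C(\log\Lambda)^{3/4}\big)
\end{equation}
for all $\lambda\neq 0$ and $r<r_0$. One may take $S=\emptyset$ if $T_z(O)$ spans $\R^{2\times2}$ for every $z$ and every nonempty open $O\subseteq Y^2$.
\end{theorem}

The same construction works with only two letters.

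\begin{theorem}\label{t:two}
For any distinct $a,b\in\R^k$ there is a minimal subshift of $\{a,b\}^\Z$ all of whose elements satisfy \eqref{e:all}, with $S$ as above. In particular, some minimal subshift of $\{0,1\}^\Z$ has spectrum of zero box-counting dimension at every nonzero coupling.
\end{theorem}

\subsection{Sharpness}
Parts (a) and (b) below follow from known arguments, namely \cite{CS} and periodic approximation (compare \cite{JZ}).

\begin{theorem}\label{t:sharp}
\mbox{}
\begin{enumerate}
\item[(a)] Let $W\in\LP(\Z)$. If $h$ violates \eqref{e:gauge}, then $\mathcal H^h(\Sigma(W))>0$. Moreover, the complement of any finite set contains a compact set $F$ with $\liminf_{r\to0}N(\Sigma(W)\cap F,r)/\Lambda>0$.
\item[(b)] For every perfect $Y$ and generic $y\in\LP(\Z,Y)$, the set $\Sigma(\lambda y)$ has packing dimension one for all $\lambda\neq0$.
\item[(c)] There is an ellipse $Y\subseteq\R^8$ such that $\Sigma(\lambda y)$ has lower box-counting dimension at least $1/2$ for all $y\in\LP(\Z,Y)$ and all $\lambda$.
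\item[(d)] There is a perfect set $Y\subseteq\R^2$ that is not gap-rich.
\end{enumerate}
\end{theorem}

Thus the power of $\Lambda$ in \eqref{e:all} is optimal, and $S$ cannot be removed in general. We do not claim that the lower-order factor in \eqref{e:all} or the rate in Theorem~\ref{t:sieve}(a) is optimal, and we do not treat continuum operators.

\begin{proof}[Proof of Theorem~\ref{t:repeat}]
Let $Y=\{(v,\dots,v):v\in\R\}$, and write $e_{ij}$ for the matrix units. If a linear functional vanishes on $T_z(O)$ for a nonempty open $O\subseteq Y^2$, then by polynomial dependence it vanishes on $T(0,\xi')^kT(0,\xi)^k$ for all $\xi,\xi'$. The coefficients of $\xi^k$ and $\xi^{k-1}$ in $T(0,\xi)^k$ are $e_{11}$ and $e_{21}-e_{12}$. Their four products span $\R^{2\times2}$, so the functional is zero. The first assertion now follows from Theorems~\ref{t:all} and~\ref{t:sharp}(a).

Fix $k,j\in\N$ and a compact $Z\subseteq\R^\times$. Consider those $V$ for which there is $r<1/j$ such that, for each $\lambda\in Z$, the spectrum is covered by at most $r^{-1/j}$ open intervals of length $r$. This set is open, by continuity of the spectrum and compactness of $Z$, and it is dense by \eqref{e:all}. Intersect over $k$, $j$, and a sequence of sets $Z$ exhausting $\R^\times$.
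\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sieve}(b)]
The box-counting statement follows from part (a) by the argument just given. For the gauge, apply Theorem~\ref{t:gauge} to $Y=\R\times\{0\}^{k-1}$ for each $k$.
\end{proof}

\section{Quadruples of Matrices}\label{s:matrices}

For $A_1,\dots,A_4\in\R^{2\times2}\cong\R^4$, let the \emph{volume} $\vol(A_1,\dots,A_4)$ be the absolute value of their $4\times4$ determinant. The map $A\mapsto PAR$ has determinant $(\det P\det R)^2$. Volume is therefore invariant under conjugation, and under left or right multiplication by $\SL$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

The first lemma prevents cancellation. It is a quantitative form of the quasi-multiplicativity of irreducible matrix families; compare \cite{Feng}.

\begin{lemma}\label{l:glue}
Suppose $\|A_i\|\le B$ and $\vol(A_1,\dots,A_4)\ge\nu>0$, and put $\theta=\nu/(12B^3)$. For all $M,P,R\in\R^{2\times2}$,
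\[
\max_i|\tr(MA_i)|\ge\theta\|M\|,\qquad\max_i\|PA_iR\|\ge\theta\|P\|\|R\|.
\]
\end{lemma}

\begin{proof}
For unit vectors $a,b$, Cramer's rule and Hadamard's inequality give $ab^\top=\sum f_iA_i$ with $\sum|f_i|\le4(\sqrt2B)^3/\nu\le1/\theta$. Choose $a,b$ so that $\tr(Mab^\top)=\|M\|$, or so that $\|Pab^\top R\|=\|P\|\|R\|$.
\end{proof}

The next lemma creates growth by a second-moment argument. It takes the place of the noncommutation criterion of \cite{EFGL}.

\begin{lemma}\label{l:grow}
Let $\sA_1,\dots,\sA_L$ be quadruples in $\SL$, each of volume at least $\nu\in(0,1]$. There are $M_j\in\sA_j$ with $\|M_L\cdots M_1\|\ge e^{\nu L/400}$.
\end{lemma}

\begin{proof}
For one such quadruple $A_1,\dots,A_4$ and a positive definite $P$, put $\Phi(P)=\frac14\sum A_i^\top PA_i$. We claim that
\begin{equation}\label{e:det}
\det\Phi(P)\ge(1+\nu/96)\det P.
\end{equation}
By homogeneity, assume $P=g^\top g$ with $g\in\SL$. The matrices $B_i=gA_iA_1^{-1}g^{-1}$ have volume at least $\nu$, and $B_1=I$. Polarizing the determinant gives
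\[
\det\Phi(P)=\det\Big(\frac14\sum_iB_i^\top B_i\Big)=\frac1{32}\sum_{i,j}\|B_iB_j^{-1}\|_2^2.
\]
Decompose $B_i=B_i'+B_i''$ orthogonally, with $B_i'$ a multiple of a rotation and $B_i''$ symmetric and traceless. Since $\det B_i=1$, we have $\|B_i'\|_2^2=2+\|B_i''\|_2^2$. Let $\eta=\max_i\|B_i''\|_2^2$. In an orthonormal basis adapted to this decomposition, apply Hadamard's inequality to the rows of the matrix with columns $B_i$. It gives $\nu\le2(2+\eta)\cdot2\eta$, so $\eta\ge\nu/12$. All sixteen terms in the last sum are at least $2$, and two of them equal $2+2\eta$. This proves \eqref{e:det}.

Iterating \eqref{e:det}, the average of $M^\top M$ over the $4^L$ products $M=M_L\cdots M_1$ has determinant at least $(1+\nu/96)^L$. Hence some product has norm at least $(1+\nu/96)^{L/4}\ge e^{\nu L/400}$.
\end{proof}

For the sieve we need to know that few products have to be tried. This follows from the usual construction of an Auerbach basis.

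\begin{lemma}\label{l:few}
For each $L$ there is $\sP_L\subseteq\{1,2,3,4\}^L$ with $\#\sP_L\le4(L+1)^{16}$ such that, for all $A_1,\dots,A_4$, the products $A_\alpha=A_{\alpha_L}\cdots A_{\alpha_1}$ satisfy
\[
\max_{\alpha\in\{1,2,3,4\}^L}\|A_\alpha\|\le\#\sP_L\cdot\max_{\alpha\in\sP_L}\|A_\alpha\|.
\]
\end{lemma}

\begin{proof}
The $A_\alpha$ are matrix-valued polynomials of degree $L$ in sixteen variables, so their span has dimension at most $4(L+1)^{16}$. Choose among them a basis of this span whose determinant has maximal absolute value. By Cramer's rule, every $A_\alpha$ has coefficients in $[-1,1]$ in that basis.
\end{proof}

We now apply this to transfer matrices. For words $a,b,a',b'$, put
\[
X=T_z(b)T_z(a)^{-1}-I,\qquad X'=T_z(a')^{-1}T_z(b')-I.
\]
Invariance of volume and column operations give
\begin{equation}\label{e:vol}
\vol\big(T_z(aa'),T_z(ba'),T_z(ab'),T_z(bb')\big)=\vol(I,X,X',X'X).
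\end{equation}

\begin{lemma}\label{l:poly}
Let $a\ne b$ and $a'\ne b'$ lie in $\R^k$. The volume \eqref{e:vol} equals $\kappa\lambda^4|Q_\lambda(E)|$, where $\kappa>0$ is constant and $Q_\lambda$ is a monic polynomial whose degree is independent of $\lambda$ and at most $8(k-1)$.
\end{lemma}

\begin{proof}
For real $u,v$ we have
\begin{equation}\label{e:unip}
T(v,E)T(u,E)^{-1}=I+(u-v)e_{12},\qquad T(u,E)^{-1}T(v,E)=I+(v-u)e_{21}.
\end{equation}
Also, $T(v,E)=Ee_{11}+O(1)$ and $T(v,E)^{-1}=Ee_{22}+O(1)$ as $E\to\infty$. Let $i$ be the first index with $a_i\ne b_i$, and let $j$ be the last index with $a_j'\ne b_j'$. Starting from \eqref{e:unip} and multiplying by the remaining factors one pair at a time, we get
\begin{align*}
X&=\lambda(a_i-b_i)E^{2(k-i)}\big(e_{12}+O(1/E)\big),\\
X'&=\lambda(b_j'-a_j')E^{2(j-1)}\big(e_{21}+O(1/E)\big).
\end{align*}
The determinant in \eqref{e:vol} is a polynomial in $E$, and it is homogeneous of degree two in each of $X$ and $X'$. Since $\vol(I,e_{12},e_{21},e_{22})=1$, the lemma follows.
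\end{proof}

\section{Thin Spectra for Word Models}\label{s:thin}

\subsection{From large transfer matrices to covers}
A real word \emph{contains a barrier of height $G$} at $E$ if it has a subword $v$ with $\|T(v,E)\|\ge e^G$.

\begin{lemma}\label{l:cover}
Let the bounded potential $W=\cdots w_{-1}w_0w_1\cdots$ be a concatenation of real words of length at most $L$. Let $E\in\Sigma(W)$, and suppose that every $w_j$ contains a barrier of height $G$ at $E$. Then, for some $j$,
\[
\dist(E,\spec J_{w_{j-1}w_jw_{j+1}})\le C\sqrt L\,e^{-G/2},
\]
where $C$ depends only on an upper bound for $\|W\|_\infty$.
\end{lemma}

\begin{proof}
The energies with a nonzero polynomially bounded solution of $H_W\psi=E\psi$ form a dense subset of $\Sigma(W)$ \cite{DF}. The hypothesis persists near $E$ with $G-1$ in place of $G$. After enlarging $C$, we may thus assume that $E$ has such a solution $\psi$, which we take real. Put $\Psi(n)=(\psi(n),\psi(n-1))^\top$ and $\rho_n=\|\Psi(n)\|$. Choose $n_0$ maximizing $\rho_n2^{-|n|/(2L)}$, and normalize so that $\rho_{n_0}=1$. Then $\rho_n\le2$ for $|n-n_0|\le2L$. Let $w_j$ be the word containing the site $n_0$.

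Suppose a barrier $v$ in $w_{j\pm1}$ occupies the sites $a\le n<b$. Use positively oriented orthonormal frames with first vector $\Psi(n)/\rho_n$. In these frames the one-step matrices are upper triangular and bounded, with diagonal entries $(\rho_{n+1}/\rho_n)^{\pm1}$. Multiplying them gives
\[
e^G\le\|T(v,E)\|\le\frac{\rho_a}{\rho_b}+\frac{\rho_b}{\rho_a}+C\sum_{n=a}^{b-1}\frac{\rho_a\rho_b}{\rho_n\rho_{n+1}}\le\frac{C'L}{\min_{a\le n\le b}\rho_n^2}.
\]
The two barriers therefore supply sites $n_-\le n_0<n_+$ with $\rho_{n_\pm}\le\eta:=\sqrt{C'L}\,e^{-G/2}$. If $\eta\ge1$, the lemma is trivial. Otherwise $n_-<n_0$, and $\varphi=\psi\chi_{[n_-,n_+)}$ is supported in the three words. It satisfies $\|\varphi\|\ge1$ and $\|(H_W-E)\varphi\|\le2\eta$, which proves the lemma.
\end{proof}

\subsection{Thin spectra for generic potentials}

\begin{lemma}\label{l:insert}
Let $Y$ be perfect, $Y_0\subseteq Y$ finite, and $\eps>0$. There are sets $S_\lambda\subseteq\R$, $\lambda\neq0$, of uniformly bounded cardinality, with the following property. Given a compact $Z\subseteq\R^\times$ and $\rho>0$, put
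\[
K=\{(E,\lambda):\lambda\in Z,\ |E|\le1/\rho,\ \dist(E,S_\lambda)\ge\rho\}.
\]
There is $\gamma>0$ such that, for all large $L$, every $w\in Y_0^L$ lies within $\eps$ of a word $\widetilde w\in Y^L$ for which $\lambda\widetilde w$ contains a barrier of height $\gamma L$ at $E$ whenever $(E,\lambda)\in K$.
\end{lemma}

\begin{proof}
For each $a\in Y_0$ choose $\hat a\in Y$ with $0<\|a-\hat a\|<\eps$. A \emph{variant} of a word is obtained by replacing some of its letters $a$ by $\hat a$. Lemma~\ref{l:poly} assigns a polynomial $Q_\lambda$ to the four variants of each word in $Y_0^2$. Let $S_\lambda$ be the set of real parts of the roots of these polynomials. On $K$, all these quadruples have volume at least some $\nu\in(0,1]$ and norms at most some $B\ge1$. Let $\theta$ be as in Lemma~\ref{l:glue}. Put $\eta=\theta/(4B)$ and $R=64B^2/\theta^2$, and fix an even $l$ with $e^{\nu l/800}\ge R$.

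Fix $z_0\in K$, and consider a word $u_1c_1u_2\cdots c_{n-1}u_n$ over $Y_0$ with $|u_i|=l$ and $|c_i|=2$. By Lemma~\ref{l:grow}, we can replace each $u_i$ by a variant with $R_i:=\|T_{z_0}(u_i)\|\ge R$. There are unit vectors $a_i,b_i$ with $\|T_{z_0}(u_i)-R_ia_ib_i^\top\|\le1$. By Lemma~\ref{l:glue}, we can replace each $c_i$ by a variant with $|b_{i+1}^\top T_{z_0}(c_i)a_i|\ge\theta$. Only finitely many short words are involved. So there is $\delta>0$, independent of $z_0$, $n$, and the word, such that
\[
\|T_z(u_i)-R_ia_ib_i^\top\|\le2,\qquad|b_{i+1}^\top T_z(c_i)a_i|\ge\theta/2
\]
for all $z\in K$ with $|z-z_0|\le\delta$.

Suppose $\|\xi-a_i\|\le\eta$. Then $\zeta=T_z(c_i)\xi$ satisfies $\|\zeta\|\le2B$ and $|b_{i+1}^\top\zeta|\ge\theta/4$. Hence $T_z(u_{i+1})\zeta=\alpha\xi'$, where
\[
|\alpha|\ge R\theta/4\ge16,\qquad\|\xi'-a_{i+1}\|\le4B/|\alpha|\le\eta.
\]
Starting from $\xi=R_1^{-1}T_z(u_1)b_1$, we find that the transfer matrix of the modified word has norm at least $e^n$ for all these $z$.

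Finally, cover $K$ by $m$ balls of radius $\delta$ centered in $K$. Cut $w$ into $m$ nearly equal pieces, and apply the construction inside each piece, using one piece for each center.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauge}]
Fix a compact $Z\subseteq\R^\times$ and $\eta>0$. Let $\mathcal O$ be the set of $y$ such that, for every $\lambda\in Z$, $\Sigma(\lambda y)$ has a finite cover by open intervals $I$ with $|I|<\eta$ and $\sum h(|I|)<\eta$. This set is open, so by the Baire category theorem it suffices to prove that it is dense.

Let $x$ have period $p$, and apply Lemma~\ref{l:insert} to its set of letters and a given $\eps$. Choose $\rho<\eta/2$ so small that $\#S_\lambda\cdot h(2\rho)<\eta/2$ for all $\lambda$ and all the spectra in question lie in $[-1/\rho,1/\rho]$. For small $r$, let $L$ be the least multiple of $p$ with $\gamma L\ge4\Lambda$. Put $w=x_1\cdots x_L$ and $y=\widetilde w^{\,\Z}$.

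By Lemma~\ref{l:cover}, each point of $\Sigma(\lambda y)$ is at distance less than $\rho$ from $S_\lambda$, or at distance less than $r/2$ from one of the $3kL$ eigenvalues of $J_{\lambda(\widetilde w\widetilde w\widetilde w)}$. The intervals of the second kind contribute $3kLh(r)\le C\Lambda h(r)$. By \eqref{e:gauge}, this is less than $\eta/2$ for suitable arbitrarily small $r$, and then $y\in\mathcal O$. For the last assertion, take $h(r)=\Lambda^{-2}$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:entropy}]
Define $\mathcal O\subseteq C(\Omega,Y)$ in the same way, using $\Sigma_{\lambda f}$ and $h(r)=r^\alpha$ for rational $\alpha>0$. It is open, and it suffices to approximate a locally constant $f$ by elements of $\mathcal O$. Apply Lemma~\ref{l:insert} to $Y_0=f(\Omega)$, and choose $\rho$ as before.

We use the standard marker construction. Given $L$, cover $\Omega$ by clopen sets $O_1,\dots,O_m$ with $O_i\cap\phi^jO_i=\emptyset$ for $0<j<L$. Put $F_1=O_1$ and
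\[
F_{i+1}=F_i\cup\Big(O_{i+1}\setminus\bigcup_{|j|<L}\phi^jF_i\Big).
\]
The visits to the clopen set $F_m$ cut every orbit into segments with lengths in $[L,2L)$. On each segment, replace the word $w$ read by $f$ with $\widetilde w$. This defines a locally constant $\widetilde f$ within $\eps$ of $f$.

Since the entropy is zero, only $e^{o(L)}$ words $w$ occur. By Lemma~\ref{l:cover}, the part of $\Sigma_{\lambda\widetilde f}$ outside the $\rho$-neighborhood of $S_\lambda$ is covered by $e^{o(L)}$ intervals of length $C\sqrt L\,e^{-\gamma L/2}$. Hence $\widetilde f\in\mathcal O$ for large $L$.
\end{proof}

\subsection{An inductive construction}\label{ss:scheme}
Let $x$ be a periodic sequence with a period $p_1\ge3$. Put $c_*=x_1x_2$ and $q_n=2^{n^3}$. Starting from $\sF_1=\{x_3\cdots x_{p_1}\}$, we build finite sets $\sF_n$ of words of a common length $p_n-2$. In each $\sF_n$ we fix one word $u_n$. Step $n$ has two inputs, to be specified in each application:
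\begin{itemize}
\item a set $\sC_n\subseteq Y^2$ of \emph{connectors}, with $c_*\in\sC_n$ and $\#\sC_n\le d$ for a fixed $d$;
\item a set $\sS_n$ of \emph{seeds}, which are words of length $L_np_n-2$, where $L_n\in\N$ and $\#\sS_n$ are at most $e^{O(n^2)}$.
\end{itemize}
Let $g_1,\dots,g_m$ list the seeds together with all words $u(cu)^{q_n-1}$, where $u\in\sF_n$ and $c\in\sC_n$. Put $g_{m+i}=g_i$. Define $\sF_{n+1}$ to be the set of words
\begin{equation}\label{e:merge}
g_1c_1g_2c_2\cdots c_{2m-1}g_{2m},\qquad c_i\in\sC_n,
\end{equation}
in which $c_i=c_*$ except possibly for two consecutive indices. The seeds will create barriers and the powers will amplify them.

We have $m\le d\,\#\sF_n+\#\sS_n$ and $\#\sF_{n+1}\le2d^2m$. Moreover, $p_{n+1}=2\sum_{i\le m}(|g_i|+2)$ is a multiple of $p_n$. It follows that
\begin{equation}\label{e:sizes}
\#\sF_n\le e^{O(n^2)},\qquad 2q_n\le\frac{p_{n+1}}{p_n}\le q_ne^{O(n^2)},\qquad\log p_n\asymp n^4.
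\end{equation}

Let $B\ge1$ bound $\|T_z(c)\|$ for all connectors $c$ and all $z$ under consideration. Let $\nu_n(z)$ be the largest volume of four matrices in $T_z(\sC_n)$, and put
\[
\beta_n=\log\frac{24B^3}{\min\{1,\nu_n(z)\}},\qquad G_n=\max_{u\in\sF_n}\log\|T_z(u)\|.
\]

\begin{lemma}\label{l:step}
Suppose $\nu_n(z)>0$.
\begin{enumerate}
\item[(a)] $G_{n+1}\ge\log\|T_z(cg_i)\|-3\beta_n$ for all $i$ and all $c\in\sC_n$.
\item[(b)] If $G_n\ge8\beta_n$, then $G_{n+1}\ge q_nG_n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{l:glue} applies to four of the connectors with $\theta=2e^{-\beta_n}$. Some copy of $g_i$ in \eqref{e:merge} has a connector on each side. Choose these two connectors in turn by Lemma~\ref{l:glue}. Since matrices in $\SL$ have norm at least one, we get $G_{n+1}\ge\log\|T_z(g_i)\|-2\beta_n$. This gives (a), because $\|T_z(c)\|\le e^{\beta_n}$.

For (b), let $u$ attain $G_n$, and choose $c$ with $|\tr T_z(cu)|\ge2e^{G_n-\beta_n}$. The spectral radius of $T_z(cu)$ is then at least $e^{G_n-\beta_n}$. Applying (a) with $cg_i=(cu)^{q_n}$ gives $G_{n+1}\ge q_n(G_n-\beta_n)-3\beta_n\ge q_nG_n/2$.
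\end{proof}

\subsection{Thin spectra at all scales}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Fix a periodic $x$ and $\eps\in(0,1)$. We construct $y$ within $\eps$ of $x$.

\emph{Step 1: The inputs.} Let $d=4^k$, and let $\pi(c)\in\R^d$ be the vector of squarefree monomials in the coordinates of $c\in\R^{2k}$. For each $z$, the matrix $T_z(c)$ is a linear function of $\pi(c)$. Let $O_\rho$ be the open ball of radius $\rho$ about $c_*$ in $Y^2$. The span of $\pi(O_\rho)$ is monotone in $\rho$, so it is constant for $\rho\le\rho_*$, for some $\rho_*\in(0,\eps)$. Put $\rho_j=\rho_*\exp(-e^{j^5})$. Choose $\sD_j\subseteq O_{\rho_j}$, containing $c_*$, such that $\pi(\sD_j)$ is a basis of this span. Then $T_z(\sD_j)$ and $T_z(O_{\rho_*})$ have the same span for all $j$ and $z$. (This plays the role of local Zariski density in \cite{FL}.)

Let $S$ be the closed set of $z$ for which this span is not $\R^{2\times2}$. Since $Y$ is perfect, Lemma~\ref{l:poly} shows that $S$ has at most $8(k-1)$ points for each $\lambda$. Under the last hypothesis of the theorem, $S$ is empty.

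Exhaust the complement of $S$ by compact sets $K_j$, each contained in the interior of the next. The largest volume in $T_z(\sD_j)$ has a positive minimum on $K_j$. Hence we can let $j(n)$ increase to infinity so slowly that $\sC_n=\sD_{j(n)}$ satisfies
\begin{equation}\label{e:slow}
\nu_n(z)\ge n^{-1/2}\qquad\text{for all }z\in K_{j(n)}\text{ and all large }n.
\end{equation}
Take $L_n=n$, and let the seeds be all words $u_nc_1u_n\cdots c_{n-1}u_n$ with $c_i\in\sC_n$.

\emph{Step 2: The limit.} Put $y^{(n)}=(c_*u_n)^\Z$, so that $y^{(1)}=x$. For $n'\ge n$, the sequence $y^{(n')}$ is a concatenation of blocks $cu$ with $u\in\sF_n$ and $c\in\bigcup_{i\ge n}\sC_i$. For $n\geq 2$, words of $\sF_n$ differ only in connectors from $\sC_{n-1}$, so $\|y^{(n')}-y^{(n)}\|\le2\rho_{j(n-1)}$. Thus $y^{(n)}$ converges to some $y\in\LP(\Z,Y)$, and the case $n=1$ gives $\|y-x\|<\eps$. The set $\sD=\bigcup_j\sD_j$ is compact. So, for every $n$, the limit $y$ is a concatenation of blocks
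\begin{equation}\label{e:blocks}
cu,\qquad c\in\sD,\quad u\in\sF_{n+1}.
\end{equation}
Each of these blocks contains every word of $\sF_n$.

\emph{Step 3: The barriers.} Fix $K$. All estimates below are uniform in $z\in K$. For large $n$, \eqref{e:slow} gives $\beta_n\le C+\log n$. The matrices $T_z(cu_n)$, $c\in\sC_n$, have the same volumes as the matrices $T_z(c)$. Lemmas~\ref{l:grow} and~\ref{l:step}(a) therefore give $G_{n+1}\ge\sqrt n/400-3\beta_n$. Hence $G_n\ge8\beta_n\geq 1$ for all $n\ge n_1$, with $n_1$ depending on $K$. By Lemma~\ref{l:step}(b) and \eqref{e:sizes},
\[
G_n\ge\prod_{i=n_1}^{n-1}\frac{q_i}2\ge\Gamma_n:=p_ne^{-Cn^3},\qquad n\ge n_1.
\]

\emph{Step 4: The cover.} For small $r$, let $n\ge n_1$ be least with $\Gamma_n\ge4\Lambda$. Then $\Gamma_{n-1}<4\Lambda$, and \eqref{e:sizes} gives
\[
n^4\asymp\log\Lambda,\qquad p_{n+1}\le\Lambda e^{O(n^3)}.
\]
Apply Lemma~\ref{l:cover} to the blocks \eqref{e:blocks}. Every $E\in\Sigma(\lambda y)$ with $(E,\lambda)\in K$ lies within $C\sqrt{p_{n+1}}\,r^2\le r$ of an eigenvalue of $J_{\lambda w}$, where $w$ consists of three blocks. Replace by $c_*$ any of the three initial connectors that lies outside $\sD_1\cup\dots\cup\sD_n$. This moves the eigenvalues by at most $|\lambda|\rho_n\le r$. At most $(dn\,\#\sF_{n+1})^3$ matrices remain, each with $3kp_{n+1}$ eigenvalues. The covering number is thus at most $\Lambda e^{O(n^3)}$, which is \eqref{e:all}.

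Finally, $\Sigma(\lambda y)$ is the union of a finite set and countably many sets of zero upper box-counting dimension. Its packing dimension is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Take $x=a^\Z$, $\sC_n=\{a,b\}^2$, and the same seeds as above. Let $S$ be the zero set of the volume in Lemma~\ref{l:poly}. Any pointwise accumulation point $y$ of $(y^{(n)})$ has the block structure \eqref{e:blocks} with $\sD=\{a,b\}^2$. Steps 3 and 4 apply, with no need to replace connectors. By strong operator convergence, $\Sigma(\lambda y')\subseteq\Sigma(\lambda y)$ for every $y'$ in the orbit closure of $y$. Take a minimal subset of that orbit closure.
\end{proof}

\section{Exceptional Energies of the Sieve}\label{s:sieve}

In this section letters are real numbers, and we allow a common shift $s\in[0,1]$ as an additional parameter. For $z=(E,\lambda,s)$ and $U=T(0,E)^k$, put
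\begin{equation}\label{e:letter}
T_z(v)=T(0,E)^{k-1}T(\lambda(v+s),E)=U\big(I+\lambda(v+s)e_{21}\big),
\end{equation}
and extend $T_z$ to words as before. Lemma~\ref{l:step} remains valid, since its proof uses only the product rule.

The polynomial $U_{12}(E)$ has degree $k-1$ and simple zeros at the points of
\[
S_k=\{2\cos(\pi j/k):1\le j<k\},
\]
and $U=\pm I$ at these points. Write $t=\dist(E,S_k)$, with $t=\infty$ if $k=1$. We will see that the natural length scale near $S_k$ is $t^{-1/2}$, so we perturb on windows of that length.

\subsection{Estimates near the exceptional energies}
The four \emph{$(\ell,\delta)$-variants} of a word of length at least $2\ell$ are obtained as follows. Add either $0$ or $\delta$ to all of its first $\ell$ letters, and independently add either $0$ or $\delta$ to all of the next $\ell$ letters. By their volume we mean that of their transfer matrices.

\begin{lemma}\label{l:near}
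Fix $k$, a compact set $Z\subseteq\R^\times$, and a bound on the letters. There are $\kappa,C>0$ and $\sigma,t_0\in(0,1)$ such that the following hold for $\lambda\in Z$ and $0<\delta\le1$.
\begin{enumerate}
\item[(a)] The $(1,\delta)$-variants have volume at least $\kappa\delta^4\min\{t,1\}^4$.
\item[(b)] If $0<t<t_0$ and $\sigma/64\le\ell^2t\le\sigma$, then the $(\ell,\delta)$-variants have volume at least $\kappa\delta^4$.
\item[(c)] Let $w$ be the sieve of a word with $L$ letters, let $E_0\in S_k$, and let $0<\tau\le1/2$. Then $J_{\lambda w}$ has at most $C(L\sqrt\tau+\log(1/\tau))$ eigenvalues within $4\tau$ of $E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters after the first $2\ell$ do not affect the volume, so we may use \eqref{e:vol}.

(a) Here $X=\lambda\delta Ue_{21}U^{-1}$ and $X'=\lambda\delta e_{21}$. A direct computation gives the volume $(\lambda\delta U_{12})^4$.

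(b) Choose the sign so that $\pm U=I+O(t)$. The upper right entry $\mu$ of this matrix satisfies $|\mu|\asymp t$. The sign does not affect $X$ or $X'$, so we drop it. Conjugate all matrices by $\operatorname{diag}(1,\ell\mu)$, which divides upper right entries by $\ell\mu$ and multiplies lower left entries by $\ell\mu$. The matrix \eqref{e:letter} becomes
\[
I+\ell^{-1}e_{12}+O(\ell t)=I+\ell^{-1}e_{12}+O(\sigma/\ell),
\]
with constants independent of $\sigma\le1$. A product of $j\le\ell$ such matrices is $I+(j/\ell)e_{12}+O(\sigma)$, and its inverse is $I-(j/\ell)e_{12}+O(\sigma)$. Adding $\delta$ to a letter changes its matrix by $\ell\mu\lambda\delta(e_{21}+O(1/\ell))$.

Expand $T_z(b)-T_z(a)$ and $T_z(b')-T_z(a')$ as telescoping sums over the $\ell$ letters. This gives
\[
X=\ell^2\mu\lambda\delta\big(X_++O(\sigma+1/\ell)\big),\qquad X'=\ell^2\mu\lambda\delta\big(X_-+O(\sigma+1/\ell)\big),
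\]
where
\[
X_\pm=\int_0^1(I\pm\xi e_{12})e_{21}(I\mp\xi e_{12})\,d\xi=\begin{bmatrix}\pm1/2&-1/3\\1&\mp1/2\end{bmatrix}.
\]
One computes $\vol(I,X_+,X_-,X_-X_+)=4/3$. Take $\sigma$ small, and then $t_0$ small so that $\ell$ is large. The volume is then at least $(\ell^2\mu\lambda\delta)^4$. Since $|\ell^2\mu|\asymp\sigma$, this proves (b).

(c) Let $P(E)=\det(E-J_{\lambda w})$. For complex $E$ with $|E-E_0|\le11\tau$, conjugation by $\operatorname{diag}(1,\sqrt\tau)$ turns each matrix \eqref{e:letter} into $\pm I+O(\sqrt\tau)$. It preserves upper left entries, so $|P(E)|\le e^{CL\sqrt\tau}$. Also, $1/P(E)$ is, up to sign, a corner entry of $(E-J_{\lambda w})^{-1}$. Hence $|P(E_0+i\tau)|\ge\tau$. Apply Jensen's formula to the discs of radii $5\tau$ and $10\tau$ about $E_0+i\tau$.
\end{proof}

\subsection{The whole spectrum}

\begin{proof}[Proof of Theorem~\ref{t:sieve}(a)]
Fix a periodic $x:\Z\to\R$ and $\eps\in(0,1)$.

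\emph{Step 1: The inputs.} In Section~\ref{ss:scheme}, take
\[
\delta_n=\eps e^{-n^2},\qquad\sC_n=c_*+\{0,\delta_n\}^2,\qquad L_n=\lceil e^{5n^2}\rceil.
\]
Call $\ell$ \emph{admissible at step $n$} if $\ell=1$, or if $n\ge2$ and $\ell=2^ip_{n-1}\le p_n/4$ with $0\le i\le n^4$. For admissible $\ell$, let $w_1,\dots,w_4$ be the $(\ell,\delta_n)$-variants of $c_*u_n$. Each of them begins with an element of $\sC_n$. The seeds are the words $w_{\alpha_1}\cdots w_{\alpha_{L_n}}$ with the first two letters deleted, for all admissible $\ell$ and all $\alpha\in\sP_{L_n}$. There are at most $e^{O(n^2)}$ of them. None of these choices involves $k$ or $\lambda$.

\emph{Step 2: The limit.} Let $\sF_n^+$ consist of $\sF_n$ and of the above variants $w_i$ with their first two letters deleted. Each word of $\sF_{n+1}$ consists of words of $\sF_n^+$ separated by elements of $\sC_n$. Hence $V_n=(c_*u_n)^\Z$ satisfies $\|V_{n+1}-V_n\|\le\delta_{n-1}+\delta_n$ for $n\geq2$, and $V_n$ converges to some $V\in\LP(\Z)$. Each $\delta_n$ is added to a given letter at most once. So all values of $V-x$ lie in the compact set
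\[
\Xi=\Big\{\sum_n\xi_n\delta_n:\xi_n\in\{0,1\}\Big\}\subseteq[0,\eps).
\]

Divide $\Z$ into blocks of length $p_n$. At a step $i>n$, the number $\delta_i$ is added only to the first two letters of such a block or to whole blocks, because $p_n$ divides $p_{i-1}$. Thus, for every $n$, the sequence $V$ is a concatenation of blocks
\begin{equation}\label{e:blocks2}
c\,(u+s),\qquad c\in c_*+\Xi^2,\quad u\in\sF_{n+1}^+,\quad s\in\Xi,
\end{equation}
where $s$ is added to every letter of $u$. A variant changes only the first half of a word, and the list in \eqref{e:merge} is repeated. So the block \eqref{e:blocks2} contains $u'+s$ for every $u'\in\sF_n$. After sieving and multiplying by $\lambda$, it contains a barrier of height $G_n(E,\lambda,s)$.

\emph{Step 3: The barriers.} Fix $k$ and a compact $Z\subseteq\R^\times$. The estimates below are uniform for $\lambda\in Z$, $s\in[0,1]$, and $E$ in a bounded interval containing the spectra. Lemma~\ref{l:near}(a) gives
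\begin{equation}\label{e:cost}
\beta_j\le C\big(j^2+\log^+(1/t)\big).
\end{equation}
Suppose that some $\ell$ admissible at step $n$ gives volume at least $\kappa_1\delta_n^4$, for a fixed $\kappa_1\in(0,1]$. Then Lemmas~\ref{l:grow}, \ref{l:few}, and~\ref{l:step}(a) give
\begin{equation}\label{e:seed}
G_{n+1}\ge\kappa_1\eps^4e^{n^2}/400-Cn^2-3\beta_n.
\end{equation}

For $0<t<t_0$, define $n=n(t)$ by $p_{n-1}\le\sqrt{\sigma/t}<p_n$. By decreasing $t_0$, we may assume that $n$ is as large as we wish. By \eqref{e:sizes}, some admissible $\ell$ then lies between $\frac18\sqrt{\sigma/t}$ and $\sqrt{\sigma/t}$. So \eqref{e:seed} holds by Lemma~\ref{l:near}(b). Moreover, \eqref{e:cost} and \eqref{e:sizes} give $\beta_j\le C_1j^4$ for all $j\ge n$, with $C_1\geq1$ independent of $t_0$. As $n$ is large, $G_{n+1}\ge8C_1(n+1)^4$. Induction with Lemma~\ref{l:step}(b) yields $G_j\ge8C_1j^4$ and $G_{j+1}\ge q_jG_j/2$ for all $j>n$. In particular,
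\begin{equation}\label{e:height}
G_j\ge q_{j-1}\qquad\text{for all }j\ge n(t)+2.
\end{equation}
Now $t_0$ is fixed. For $t\ge t_0$, the same argument with $\ell=1$ proves \eqref{e:height} with $n(t)$ replaced by a constant.

\emph{Step 4: The cover.} Let $r$ be small, and let $j_*$ be least with $q_{j_*-1}\ge\Lambda^2$, so that $j_*=O((\log\Lambda)^{1/3})$. The energies with $t<2r$ are covered by $O(1)$ intervals of length $r$. The remaining energies lie in the region $t\ge t_0$, or in one of $O(\Lambda)$ regions $\tau\le t<2\tau$ with $\tau=2^{-i}t_0\ge r$ and $i\geq1$. Put $j=j_*$ in the first case, and $j=\max\{j_*,n(\tau)+2\}$ in the second. In both cases, $j=O(\Lambda^{1/4})$ by \eqref{e:sizes} and $G_j\ge\Lambda^2$ by \eqref{e:height}.

Apply Lemma~\ref{l:cover} to the blocks \eqref{e:blocks2} with $n=j$. Since $p_{j+1}\le e^{O(\Lambda)}$, the error is at most $r$. Next, truncate the series defining $c$ and $s$ after $O(\sqrt\Lambda)$ terms, so that the eigenvalues move by at most $r$. Since $\#\sF_{j+1}^+\le e^{O(j^2)}$, only $e^{O(\sqrt\Lambda)}$ matrices remain. Every point of the spectrum in the region lies within $2r$ of one of their eigenvalues.

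For $t\ge t_0$, we count all $3kp_{j_*+1}\le e^{O(\Lambda^{3/4})}$ eigenvalues of each matrix. For $\tau\le t<2\tau$, only the eigenvalues within $4\tau$ of $S_k$ matter. By Lemma~\ref{l:near}(c), each matrix has $O(p_{j+1}\sqrt\tau+\Lambda)$ of these, and
\[
p_{j+1}\sqrt\tau\le\max\Big\{p_{j_*+1},\ \frac{p_{n(\tau)+3}}{p_{n(\tau)-1}}\Big\}\le e^{O(\Lambda^{3/4})}.
\]
Summing over the matrices and the regions proves the theorem.
\end{proof}

\section{Lower Bounds and Examples}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
(a) The density of states is a probability measure $\mu$ on $\Sigma(W)$. Craig and Simon \cite{CS} proved that $\mu(I)\le C/\log(1/|I|)$ for intervals with $|I|\le1/2$. If \eqref{e:gauge} fails, then $\mu(I)\le C'h(|I|)$ for short intervals, so $\mathcal H^h(\Sigma(W))\ge1/C'$. Since $\mu$ has no atoms, the complement of a finite set contains a compact $F$ with $\mu(F)\ge1/2$. Then $N(\Sigma(W)\cap F,r)\ge\Lambda/(2C)$.

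(b) A generic $y$ has, for arbitrarily large $p$, a $p$-periodic approximant $x$ with $\|x-y\|<e^{-p^2}$. Fix $\lambda\neq0$. Across each band of $\Sigma(\lambda x)$, the discriminant changes by $4$ and its derivative is bounded by $e^{Cp}$. So each band has length at least $e^{-Cp}$. Let $I$ be an open interval meeting $\Sigma(\lambda y)$. For large $p$ as above, some interval of length $e^{-Cp}$ lies within $|\lambda|e^{-p^2}$ of $\Sigma(\lambda y)\cap I$. Hence $\Sigma(\lambda y)\cap I$ has upper box-counting dimension one. By the Baire category theorem, any countable cover of $\Sigma(\lambda y)$ has a member whose closure contains such a set.

(c) Let
\[
Y=\Big\{(s_1,0,s_2-s_1,0,s_3-s_2,0,-s_3,0):\ \sum s_j=0,\ \sum s_j^2=1\Big\}.
\]
Put $s_4=0$, $P_j=I+\lambda s_je_{21}$, and $U=T(0,E)^2=-I-E(e_{12}-e_{21})+O(E^2)$. By \eqref{e:unip}, every $a\in Y$ satisfies
\[
T(\lambda a,E)=(P_4^{-1}UP_4)\cdots(P_1^{-1}UP_1)=I+E\begin{bmatrix}0&4\\-4-\lambda^2&0\end{bmatrix}+O(E^2),
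\]
uniformly in $a$. After a fixed diagonal conjugation, this is the rotation by the angle $\omega E$ up to an error $O(E^2)$, where $\omega\ne0$ does not depend on $a$.

For small $E$, lift the action of each letter on angles to a map of $\R$ close to the identity. Let $x$ be $p$-periodic, and let $\varrho(E)$ be the translation number of the composition of these lifts over one period. Then $\varrho$ is continuous, and $|\varrho(E)-p\omega E|\le CpE^2$. Off the spectrum the monodromy matrix is hyperbolic, so $\varrho(E)\in\pi\Z$ there. Thus $\varrho$ is constant on gaps. It follows that every interval in $[-\sqrt r,\sqrt r]\setminus\Sigma(\lambda x)$ has length at most $2Cr/|\omega|$. This bound does not depend on $x$, so it passes to every $y\in\LP(\Z,Y)$. Therefore $N(\Sigma(\lambda y),r)\ge\kappa r^{-1/2}$ for some $\kappa>0$ and all small $r$.

(d) Enumerate the rationals in $[0,1]$ as $E_1,E_2,\dots$, and put $Y=\bigcup_j[2j,2j+1]\times\{E_j\}$. Any sequence over $Y$ within $1/2$ of the constant sequence $(2j,E_j)$ has only letters of the form $(v,E_j)$. At the energy $E_j$, their transfer matrices are lower triangular with both diagonal entries $-1$, so no product of them is hyperbolic. An exceptional set would have to contain every $E_j$, and so could not be discrete.
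\end{proof}

\end{document}
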